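\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title[A threshold at Picard rank 14]{A threshold at Picard rank 14 for isogenies of doubly elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Given two genus-one fibrations on a complex K3 surface of Picard rank $\rho\le 14$, we measure the fibers of each by the N\'eron--Tate height of the other and prove that the product of the two heights is at least $(18-\rho)/4$. This product decides whether fiberwise multiplications, centered on the fibers of the other fibration, combine to a self-map whose topological degree exceeds its first dynamical degree, as happens on Kummer surfaces. They cannot do so in Picard rank at most fourteen, and they do on a family of Picard rank fifteen. The borderline case is attained by surfaces dominating a rank-fourteen family of Clingher and Malmendier. In smaller Picard rank we also treat arbitrary chains of fiberwise isogenies.
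\end{abstract}
\maketitle

\section{Introduction and summary of results}
Let $\X$ be a complex projective K3 surface with N\'eron--Severi lattice $\NS(\X)$ and Picard rank $\rho$. A dominant rational self-map $f$ of $\X$ has two dynamical degrees: the spectral radius $\lambda_1(f)$ of $f_*$ on $\NS(\X)$, and the topological degree $\lambda_2(f)$. We call $f$ \emph{expanding} if $\lambda_1(f)<\lambda_2(f)$. The standard example is induced on a Kummer surface by multiplication by $m\geq 2$ on the abelian surface; it has $\lambda_1=m^2$ and $\lambda_2=m^4$.

\par Projective Kummer surfaces have $\rho\ge17$. In lower rank, the usual source of rational maps is a genus-one fibration, by which we mean a morphism $\pi\colon\X\to\PP^1$ whose general fiber is a smooth curve of genus one. No section is assumed. A \emph{fiberwise isogeny} is a dominant rational map $g\colon\X\dashrightarrow\Y$ between K3 surfaces with genus-one fibrations such that
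\begin{equation}
 \pi_\Y\circ g=\pi_\X \,.
\end{equation}
Examples are fiberwise multiplications, the maps from a fibration to its Jacobian, and the two maps of a van Geemen--Sarti--Nikulin duality \cite{vGS,CM}. A fiberwise self-map multiplies the fiber class by its degree, so it is never expanding. This article examines how far below rank seventeen one can produce expanding maps by combining several fibrations.

\subsection{The height inequality}
Let $\pi_1,\pi_2$ be genus-one fibrations on $\X$ with distinct fiber classes $F_1,F_2$, and set $e=F_1\cdot F_2$. One has $e\ge2$, because a curve of genus one is not a section. After a base change of $\pi_1$ of some degree $N$, a general fiber of $\pi_2$ splits into sections $P_1,\dots,P_e$. We put
\begin{equation}
\label{eqn:c}
 c_1=\frac{1}{4eN}\sum_{i,j=1}^e\big\langle P_i-P_j,\,P_i-P_j\big\rangle \,,
\end{equation}
where $\langle\,,\rangle$ is the N\'eron--Tate pairing in the normalization of \cite{Sh}. Exchanging the fibrations defines $c_2$. Our main result is the following:
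\begin{theorem}
\label{thm:main}
If $\rho\le14$, or if $e=2$, then
\begin{equation}
\label{eqn:main}
 c_1c_2\ \ge\ \frac{18-\rho}{4}\,.
\end{equation}
Equality occurs, with $e=2$, for every $\rho\in\{2,6,9,10,12,14,15,16,17\}$.
\end{theorem}
Separate estimates of the two factors do not suffice here. In rank fourteen, either one can be as small as $1/2$.

\subsection{Self-maps built from two fibrations}
A fiberwise self-map for $\pi_1$ or $\pi_2$ will be called \emph{centered} if its push-forward preserves the plane spanned by $F_1$ and $F_2$. Centered maps of arbitrarily large degree exist for every pair of fibrations; see Lemma~\ref{lem:centered}.
\begin{theorem}
\label{thm:dyn}
Let $f_i$ be a fiberwise self-map for $\pi_i$ of degree $d_i\ge2$, for $i=1,2$.
\begin{enumerate}
\item If $f_1$ and $f_2$ are centered, then $\lambda_1(f_1\circ f_2)$ is the larger root of
\begin{equation}
\label{eqn:charpoly}
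 t^2-\Big(d_1+d_2+c_1c_2\,(d_1-1)(d_2-1)\Big)\,t+d_1d_2 \,,
\end{equation}
and $\lambda_1(f_1\circ f_2)-\lambda_2(f_1\circ f_2)$ has the sign of $c_1c_2-1$.
\item If $\rho\le14$, then no composition of centered maps for $\pi_1$ and $\pi_2$ is expanding. This fails on a five-dimensional family of general Picard rank fifteen.
\item If $\rho\le 14$ and $d_1,d_2\ge4$, then, centered or not,
\[
 \lambda_1(f_1\circ f_2)\ \ge\ \frac{18-\rho}{4}\,(d_1-4)(d_2-4)\,.
\]
\end{enumerate}
\end{theorem}

\subsection{Longer chains of isogenies}
Next, consider a self-map $f$ of $\X$ that factors as
\begin{equation}
\label{eqn:chain}
 \X=\X_0\overset{g_1}{\dashrightarrow}\X_1\overset{g_2}{\dashrightarrow}\cdots\overset{g_n}{\dashrightarrow}\X_n=\X \,,
\end{equation}
where $g_i$ is a fiberwise isogeny of degree $d_i$. The surfaces and the fibrations may change at every step, and isomorphisms are allowed.
\begin{theorem}
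\label{thm:chain}
If $\rho\le7$, then $f$ is not expanding. If $\rho\le10$ and $d_i\ge2$ for all $i$, then $\lambda_1(f)\ge\prod_i(d_i-2)$.
\end{theorem}

\subsection{Motivation and general overview}
Clingher and Malmendier \cite{CM} follow the correspondence between Inose and Kummer surfaces down to Picard rank fourteen, with double sextics in the role of the Kummer surfaces. In rank fourteen the two sides are polarized by
\[
 P_{14}=H\oplus E_8(-1)\oplus A_1(-1)^{\oplus4}\,,\qquad R_{14}=H\oplus D_4(-1)^{\oplus3}\,.
\]
One may ask how much of the supply of isogenies on a Kummer surface survives this descent. Expansion is one way to measure it. We show in Section~\ref{sec:quadrics} that a family with $c_1c_2=1$, the borderline case of Theorem~\ref{thm:dyn}, consists of torsors over $R_{14}$-polarized surfaces.

\par The ergodic theory of expanding maps was developed by Guedj \cite{Gu}. Cantat \cite{Ca} studied them on K3 surfaces and characterized the Kummer examples among them; see also \cite[Rem.~1.5]{CD}. Fiberwise multiplications defined by a multisection are classical and appear, for instance, in \cite{Ch,De}. Our local terms are a form of Zhang's admissible pairing \cite{Zh}, and their positivity on a cycle of rational curves is the mechanism behind the height bounds of Hindry and Silverman \cite{HS}. The trace argument in Section~\ref{sec:lattice} is borrowed from the theory of mutually unbiased bases. We do not know of an earlier inequality of the form~(\ref{eqn:main}).

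\par These results fall short of the statement one would like, namely that a K3 surface with $\rho\le14$ has no expanding self-map at all. We do not prove this, even for all chains~(\ref{eqn:chain}), and we do not claim that the ranks in Theorem~\ref{thm:chain} are optimal. Nor do we address whether a very general polarized K3 surface has a self-map of degree greater than one. A negative answer is claimed in \cite{Ch}, and the question is posed again in \cite[Problem~8]{Rep}.

\medskip
\par The plan is as follows. Section~\ref{sec:heights} expresses heights through intersection numbers. Section~\ref{sec:lattice} proves Inequality~(\ref{eqn:main}), and Section~\ref{sec:dyn} draws the consequences for dynamical degrees. Section~\ref{sec:quadrics} constructs the families on which equality holds.

\section{Heights on genus-one fibrations}
\label{sec:heights}
We use the standard theory of genus-one fibrations on K3 surfaces \cite[Ch.~11]{Hu}. There are no multiple fibers. If the singular fiber over $v$ has Euler number $\chi_v$ and $r_v+1$ components, then
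\begin{equation}
\label{eqn:sums}
 \sum_v\chi_v=24\,,\qquad \sum_v r_v\le\rho-2\,.
\end{equation}
The Jacobian fibration is a K3 surface of the same Picard rank.

\subsection{Rational maps}
Let $g\colon\X\dashrightarrow\Y$ be a dominant rational map of K3 surfaces. It identifies the rational transcendental Hodge structures, so the Picard ranks agree. It pulls the holomorphic $2$-form back to a nowhere vanishing form, so it is \'etale outside its finite indeterminacy set. Consequently, given a finite set $\Sigma\subset\Y$, a general member $\Gamma$ of a base-point-free system lies in the domain of $g$, and $g(\Gamma)$ avoids $\Sigma$. Applied to very ample classes, this shows that push-forward on N\'eron--Severi lattices is compatible with composition. The maps $g_*$ and $g^*$ are adjoint and preserve effective classes, so they also preserve nef classes.

\par We will use the Hodge index theorem in the following form:
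\begin{lemma}
\label{lem:hodge}
Let $F$ be a fiber class, and let $A,D$ be nef classes with $D\cdot F>0$. Then
\[
 A\cdot D\ \ge\ \frac{(A\cdot F)\,D^2}{2\,D\cdot F}\,.
\]
\end{lemma}
\begin{proof}
We may assume $A\cdot F>0$. The class $(D\cdot F)A-(A\cdot F)D$ is orthogonal to $F$, so its square is nonpositive. Expand it and use $A^2\ge0$.
\end{proof}

\subsection{Local terms}
Fix a fibration with fiber class $F$, and a class $D$ with $e=D\cdot F>0$. We attach a number $\varepsilon_v(D)$ to each singular fiber.

\par For a fiber of type $I_n$, with components $\Theta_0,\dots,\Theta_{n-1}$ in cyclic order, put $\mu_i=D\cdot\Theta_i/e$ and
\begin{equation}
\label{eqn:cycle}
 \varepsilon_v(D)=\mathcal{E}_n(\mu):=\frac{n}{12}-\sum_{i<j}\mu_i\mu_j\,\frac{(j-i)(n-j+i)}{n}\,.
\end{equation}
For an additive fiber, we first blow up, in types $II$, $III$, $IV$, until the fiber has normal crossings. The \emph{core} is the central component, or, in type $I_n^*$, the chain $C_0,\dots,C_n$ of double components. The remaining components form disjoint chains, called \emph{legs}. Let $V_v$ be the unique $\mathbb{Q}$-divisor supported on the legs such that $D+V_v$ is orthogonal to all their components. We put
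\begin{equation}
\label{eqn:additive}
 \varepsilon_v(D)=-\frac{V_v^2}{e^2}+
 \begin{cases}\frac12\,\mathcal{E}_{2n}(\hat\mu)&\text{in type $I_n^*$ with $n\ge1$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Here $\hat\mu$ is the distribution on $\mathbb{Z}/2n\mathbb{Z}$ that is invariant under $j\mapsto-j$ and gives the set $\{j,-j\}$ the mass $2(D+V_v)\cdot C_j/e$. Thus the mass of each simple component is moved to the adjacent end of the core.

\par Finally, we define the \emph{weight} $k_v(D)$ of the fiber, and two global quantities, by
\begin{equation}
\label{eqn:weight}
 k_v(D)=8\Big(\frac{\chi_v}{12}-\varepsilon_v(D)\Big),\qquad
 \varepsilon(D)=\sum_v\varepsilon_v(D)=2-\frac18\sum_vk_v(D),
\end{equation}
\begin{equation}
 q(D)=D^2+(D\cdot F)^2\,\varepsilon(D)\,.
\end{equation}
The function $q$ extends to a quadratic form on $\NS(\X)_\mathbb{Q}$.

\begin{lemma}
\label{lem:bounds}
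If $D$ is nef, then $\varepsilon_v(D)\ge0$ and $0\le k_v(D)\le r_v$. If moreover $D$ is integral and $e=3$, then $k_v(D)\le 8r_v/9$. In particular, every nef $D$ satisfies
\begin{equation}
\label{eqn:range}
 \frac{18-\rho}{8}\ \le\ \varepsilon(D)\ \le\ 2\,.
\end{equation}
\end{lemma}
\begin{proof}
Consider first type $I_n$. The number $(j-i)(n-j+i)/n$ is the squared distance between the $i$-th and $j$-th fundamental weights of $A_{n-1}$, the zeroth being the origin. Hence the sum in~(\ref{eqn:cycle}) is a nonnegative concave function of the probability distribution $\mu$. It is invariant under rotation, so its maximum is attained at the uniform distribution and equals $(n^2-1)/(12n)$. This gives $\mathcal{E}_n(\mu)\ge0$ and
\[
 0\le k_v\le \frac{2(n^2-1)}{3n}\le n-1\,.
\]
If $e=3$, the three unit masses divide the cycle into arcs of integral lengths $a,b,c\ge0$ with $a+b+c=n$. Then
\[
 k_v=\frac89\Big(n-\frac{a^2+b^2+c^2}{n}\Big)\le\frac89\,(n-1)\,.
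\]
In types $II$, $III$, $IV$, the original components become legs of self-intersection $-6$, $-4$, $-3$. One finds the same weights as in types $I_1$, $I_2$, $I_3$.

\par In the starred types, $\varepsilon_v\ge0$ is now clear. The term $-V_v^2/e^2$ is convex in the normalized degrees $D\cdot\Theta/e$, so it is largest when a single component is met. Its maximum is $1/2$, $2/3$, $3/4$, $5/6$ in types $I_n^*$, $IV^*$, $III^*$, $II^*$, attained at a simple component. Together with $\mathcal{E}_{2n}\le n/6$, this gives $k_v\ge0$. Since $\chi_v=r_v+2$, we also have $k_v\le2(r_v+2)/3$. This is at most $r_v$ because $r_v\ge4$, and at most $8r_v/9$ if $r_v\ge6$.

\par It remains to treat type $I_n^*$ with $e=3$. As $e$ is odd, $D$ meets a simple component, so $\varepsilon_v\ge1/18$. Therefore $k_v\le(6n+32)/9\le8(n+4)/9$. Equation~(\ref{eqn:range}) follows from~(\ref{eqn:sums}).
\end{proof}

\subsection{The height formula}
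The form $q$ has the following meaning:
\begin{proposition}
\label{prop:height}
Let $\Gamma$ be an effective divisor without vertical components that meets the singular fibers only at smooth points of their reductions. Suppose that $\Gamma$ splits into sections $P_1,\dots,P_e$, repetitions allowed, after a base change of degree $N$. Then
\[
 q(\Gamma)=\frac1{2N}\sum_{i,j}\big\langle P_i-P_j,P_i-P_j\big\rangle\,.
\]
\end{proposition}
\begin{proof}
The right side is unchanged by further base change. We may therefore take a Galois cover $B\to\PP^1$ over which the relatively minimal model $\X'\to B$ is semistable, with singular fibers $I_{n_w}$. For sections $P,Q$ meeting components $j_w$ steps apart, the height formula \cite{Sh} reads
\[
 \langle P-Q,P-Q\rangle=2\chi(\mathcal{O}_{\X'})+2\,P\cdot Q-\sum_w\frac{j_w(n_w-j_w)}{n_w}\,.
\]
It also holds for $P=Q$. Put $\Gamma'=\sum P_i$. Since $12\chi(\mathcal{O}_{\X'})=\sum n_w$, summation gives
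\begin{equation}
\label{eqn:semistable}
 \frac12\sum_{i,j}\langle P_i-P_j,P_i-P_j\rangle=\Gamma'^2+e^2\sum_w\varepsilon_w(\Gamma')\,.
\end{equation}

\par Let $\widetilde\X$ be the blow-up used to define the legs, and let $\mathcal{Z}$ be the minimal resolution of the normalization of $\widetilde\X\times_{\PP^1}B$. There are morphisms $\nu\colon\mathcal{Z}\to\widetilde\X$ of degree $N$ and $\tau\colon\mathcal{Z}\to\X'$ of degree one. By the hypothesis on $\Gamma$, the divisor $\nu^*\Gamma$ is the strict transform of $\Gamma'$.

\par The curves contracted by $\tau$ are exactly the components of the preimages of the legs; compare \cite[Ch.~V, \S10]{BHPV}. Indeed, for potentially good reduction the only component of genus one lies over the core. In type $I_n^*$ with $n\ge1$, the cycle lies over the core, and the rest of the fiber consists of trees. It follows that
\[
 \tau^*\Gamma'=\nu^*\Big(\Gamma+\sum_vV_v\Big),
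\]
since both sides differ from $\nu^*\Gamma$ by a $\tau$-exceptional divisor and are orthogonal to all $\tau$-exceptional curves. Hence $\Gamma'^2=N\big(\Gamma^2-\sum_vV_v^2\big)$.

\par Let $b$ be the ramification index over $v$, so that $N/b$ points $w$ lie over $v$. A fiber $I_n$ becomes $I_{bn}$, all distances along the cycle are multiplied by $b$, and $\varepsilon_w(\Gamma')=b\,\varepsilon_v(\Gamma)$. A fiber $I_n^*$ becomes $I_{2n}$ after a quadratic base change, and by Galois invariance $\Gamma$ induces the distribution $\hat\mu$ on it. In that case $\varepsilon_w(\Gamma')=(b/2)\,\mathcal{E}_{2n}(\hat\mu)$. The other fibers become smooth. Thus the right side of~(\ref{eqn:semistable}) is $N\,q(\Gamma)$.
\end{proof}

In the setting of Theorem~\ref{thm:main}, let $\varepsilon_1$ and $k_1$ denote the values of $\varepsilon$ and $\sum_vk_v$ at $F_2$, computed for $\pi_1$, and define $\varepsilon_2,k_2$ symmetrically. Since $F_2^2=F_1^2=0$, the proposition turns~(\ref{eqn:c}) into
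\begin{equation}
\label{eqn:cweights}
 c_i=\frac{e}{2}\,\varepsilon_i=\frac{e}{16}\,(16-k_i)\,.
\end{equation}

\begin{corollary}
\label{cor:isogeny}
Let $g\colon\X\dashrightarrow\Y$ be a fiberwise isogeny of degree $d$. For all $D\in\NS(\X)$,
\[
 g_*F_\X=d\,F_\Y\,,\qquad g_*D\cdot F_\Y=D\cdot F_\X\,,\qquad q_\Y(g_*D)=d\,q_\X(D)\,.
\]
\end{corollary}
\begin{proof}
The first two identities are immediate. The third is an identity of quadratic forms, so it suffices to check it on very ample classes. For a general curve $\Gamma$ in such a class, both $\Gamma$ and $g_*\Gamma$ satisfy the hypothesis of Proposition~\ref{prop:height}. If $\Gamma$ splits as $\sum P_i$, then $g_*\Gamma$ splits as $\sum g(P_i)$. On the Jacobians of the generic fibers, $g$ induces an isogeny of degree $d$, and this multiplies N\'eron--Tate heights by $d$.
\end{proof}

\section{Lattice theoretic considerations for two fibrations}
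\label{sec:lattice}
In this section we prove Inequality~(\ref{eqn:main}). We write $x=18-\rho$.

\subsection{The case \texorpdfstring{$e\ge3$}{e at least 3}}
Here the two factors can be estimated separately:
\begin{lemma}
If $e\ge3$ and $\rho\le14$, then $c_1c_2\ge x/4$.
\end{lemma}
\begin{proof}
We have $x\ge4$. For $e\ge4$, Equations~(\ref{eqn:range}) and~(\ref{eqn:cweights}) give $c_i\ge x/4\ge1$. For $e=3$, Lemma~\ref{lem:bounds} gives $k_i\le8(16-x)/9$, so $c_i\ge(x+2)/6$. The claim follows from $(x+2)^2-9x=(x-1)(x-4)\ge0$.
\end{proof}

\subsection{The case \texorpdfstring{$e=2$}{e=2}}
Let $M$ be the orthogonal complement of $F_1$ and $F_2$ in $\NS(\X)_\mathbb{R}$. With the sign of the intersection form reversed, it is a Euclidean space of dimension $\rho-2$. For $\alpha\in M$ nonzero, we write $p_\alpha$ for the orthogonal projection onto $\mathbb{R}\alpha$.

\par The map $\delta\mapsto\delta-\frac12(\delta\cdot F_2)F_1$ identifies $(F_1^\perp/F_1)_\mathbb{R}$ with $M$. The reducible fibers of $\pi_1$ thus give mutually orthogonal irreducible root systems $\Phi_v\subset M$. We call a root \emph{odd} or \emph{even} according to the parity of $\delta\cdot F_2$, which is well defined because $e=2$. An odd root has the form
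\[
 \alpha=\delta-\tfrac12F_1\,,\qquad\text{with}\quad\delta\in\NS(\X),\quad\delta^2=-2,\quad\delta\cdot F_1=0,\quad\delta\cdot F_2=1\,.
\]
The same definitions apply to $\pi_2$. The two fibrations interact through the following:
\begin{lemma}
\label{lem:unbiased}
If $\alpha$ is an odd root for $\pi_1$ and $\beta$ is an odd root for $\pi_2$, then $\alpha\cdot\beta=\pm1/2$. Hence $\tr(p_\alpha p_\beta)=1/16$.
\end{lemma}
\begin{proof}
Write $\alpha=\delta-\frac12F_1$ and $\beta=\delta'-\frac12F_2$. Then $\alpha\cdot\beta=\delta\cdot\delta'-\frac12$, and $|\alpha\cdot\beta|\le2$ by the Cauchy--Schwarz inequality. Since $-\alpha$ is also an odd root, it suffices to exclude $\alpha\cdot\beta=-3/2$. In that case $\delta\cdot\delta'=-1$, so $(\delta-\delta')^2=-2$. By Riemann--Roch, one of $\pm(\delta-\delta')$ is effective. This is impossible, because $\delta-\delta'$ has degree $-1$ on the nef class $F_1$ and degree $1$ on the nef class $F_2$.
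\end{proof}

Next, we realize each weight as a trace:
\begin{lemma}
\label{lem:operator}
For every reducible fiber of $\pi_1$ there is an operator $T_v$ on $M$, a nonnegative linear combination of the projections $p_\alpha$ with $\alpha\in\Phi_v$ odd, such that
\[
 0\le T_v\le\mathrm{id}\qquad\text{and}\qquad \tr T_v=k_v(F_2)\,.
\]
\end{lemma}
\begin{proof}
As $F_2$ is nef and has degree two on the fiber, it meets one simple component twice, or two simple components once each, or one double component once. In the first case the weight is zero and we take $T_v=0$.

\par In the other cases, the even roots form a subsystem $\Phi_v^0$. An even root has a representative $\delta$ with $\delta\cdot F_2=0$, and one of $\pm\delta$ is effective. Hence $\Phi_v^0$ is generated by the components that $F_2$ does not meet.

\par For an irreducible root system of type $ADE$ with Coxeter number $h$, the sum of $p_\alpha$ over all roots is $h$ times the identity on their span. Indeed, it is a scalar by Schur's lemma, and the number of roots is $h$ times the rank. Let $h$ be the Coxeter number of $\Phi_v$, and set
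\[
 S_v=\sum_{\alpha\in\Phi_v\ \mathrm{odd}}p_\alpha\,.
\]
Then $S_v$ acts as $h-h'$ on an irreducible factor of $\Phi_v^0$ with Coxeter number $h'$, and as $h$ on the orthogonal complement of $\Phi_v^0$ in the span of $\Phi_v$. Let $s_v$ be its largest eigenvalue. Its trace is the number $o_v$ of odd roots.

\par Table~\ref{tab:weights} lists all cases. The weights are read off from~(\ref{eqn:cycle})--(\ref{eqn:weight}), using that a unit degree on the $i$-th curve of a leg of type $A_l$ contributes $i(l+1-i)/(l+1)$ to $-V_v^2$. In every row $k_v\le o_v/s_v$. Therefore $T_v=(k_v/o_v)\,S_v$ has the required properties.
\end{proof}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
\text{fiber}&\Phi_v^0&o_v&s_v&o_v/s_v&k_v\\
\hline
I_n&A_{j-1}\oplus A_{n-j-1}&2j(n-j)&n&\frac{2j(n-j)}{n}&\frac{2j(n-j)}{n}\\
I_n^*&D_{n+3}&4(n+3)&2n+6&2&2\\
I_n^*&A_{n+3}&(n+3)(n+4)&2n+6&\frac{n+4}{2}&\frac{n+4}{2}\\
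IV^*&D_5&32&12&8/3&8/3\\
III^*&E_6&54&18&3&3\\
\hline
I_n^*&D_{j+2}\oplus D_{n-j+2}&4(j+2)(n-j+2)&2(n-j+2)&4+2j&4+\frac{2j(n-j)}{n}\\
IV^*&A_1\oplus A_5&40&10&4&4\\
III^*&A_1\oplus D_6&64&16&4&4\\
III^*&A_7&70&10&7&5\\
II^*&A_1\oplus E_7&112&28&4&4\\
II^*&D_8&128&16&8&16/3
\end{array}
\]
\caption{Fibers on which $F_2$ meets two simple components (top) or a double component (bottom). Types $III$ and $IV$ are treated as $I_2$ and $I_3$. In the sixth row $0\le j\le n/2$, and $k_v=4$ if $n=0$. We set $D_2=A_1^{\oplus2}$ and $D_3=A_3$.}
\label{tab:weights}
\end{table}

We can now finish the proof of the inequality:
\begin{proposition}
\label{prop:two}
If $e=2$, then $c_1c_2\ge(18-\rho)/4$.
\end{proposition}
\begin{proof}
Let $T_1$ be the sum of the operators $T_v$ for $\pi_1$, and define $T_2$ likewise. The root systems of distinct fibers of one fibration are orthogonal, so $0\le T_i\le\mathrm{id}$ and $\tr T_i=k_i$. Lemma~\ref{lem:unbiased} gives $\tr(T_1T_2)=k_1k_2/16$. The product of two positive semidefinite operators has nonnegative trace, whence
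\[
 0\le\tr\big((\mathrm{id}-T_1)(\mathrm{id}-T_2)\big)
 =\rho-2-k_1-k_2+\frac{k_1k_2}{16}
 =\frac{(16-k_1)(16-k_2)}{16}-(18-\rho)\,.
\]
By~(\ref{eqn:cweights}), the right side is $4c_1c_2-(18-\rho)$.
\end{proof}

\section{Dynamical degrees}
\label{sec:dyn}
\subsection{Centered maps}
For $m=1+le$, let $\phi_m$ be the self-map given on the smooth fibers $E$ of $\pi_1$ by
\begin{equation}
\label{eqn:phi}
 \phi_m(P)=P+l\,\big(eP-F_2|_E\big)\,.
\end{equation}
It has degree $m^2$. We have:
\begin{lemma}
\label{lem:centered}
If $l$ is sufficiently divisible, then $\phi_m$ is centered.
\end{lemma}
\begin{proof}
By~(\ref{eqn:phi}), the class $\phi_{m*}F_2-F_2$ is trivial on the generic fiber, so it is vertical. By Zariski's lemma it is a multiple of $F_1$ as soon as it is orthogonal to all fiber components. Since $\phi_m$ is \'etale where defined, it suffices to show that $\phi_m$ maps every component onto itself.

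\par Over a disc around a singular fiber, $\widetilde\X$ is the minimal resolution of $\X'/G$, where $\X'$ is semistable and $G$ is cyclic of order $1$, $2$, $3$, $4$ or $6$. The legs are the exceptional chains \cite[Ch.~V, \S10]{BHPV}. Formula~(\ref{eqn:phi}) defines a $G$-equivariant holomorphic map on the smooth locus of $\X'$. If $P$ is a point of the special fiber fixed by some $\gamma\ne1$ in $G$, then $eP-F_2|_E$ lies in the finite group of $\gamma$-fixed points in the special fiber of the N\'eron model. So, for $l$ sufficiently divisible, the lifted map fixes all such points and preserves every component of the special fiber. Thus $\phi_m$ preserves every component of the core and every leg. It also preserves multiplicities, and the components of one leg have distinct multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}\,(1) and of the first assertion in~(2)]
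If $f_1$ is centered, then $f_{1*}F_2=F_2+aF_1$ for some $a$, by the second identity of Corollary~\ref{cor:isogeny}. The third identity gives $2ae+e^2\varepsilon_1=d_1e^2\varepsilon_1$, that is, $a=(d_1-1)c_1$. In the basis $F_1,F_2$ we obtain
\[
 f_{1*}=\begin{pmatrix}d_1&(d_1-1)c_1\\0&1\end{pmatrix},\qquad
 f_{2*}=\begin{pmatrix}1&0\\(d_2-1)c_2&d_2\end{pmatrix}.
\]
The class $F_1+F_2$ is big and nef, so any nef class is dominated by a multiple of it in the effective order. Push-forward preserves this order. Hence $\lambda_1$ of any composition of centered maps is the spectral radius of the corresponding $2\times2$ matrix.

\par The characteristic polynomial of $f_{1*}f_{2*}$ is~(\ref{eqn:charpoly}). Its roots are real and positive, and the smaller one is at most $\sqrt{d_1d_2}<d_1d_2$. Its value at $t=d_1d_2$ is
\[
 d_1d_2\,(d_1-1)(d_2-1)(1-c_1c_2)\,,
\]
which proves~(1).

\par If $\rho\le14$, then $c_1c_2\ge1$ by Section~\ref{sec:lattice}. Define a linear form on the plane by $w(F_1)=1$ and $w(F_2)=c_1$. The matrices above preserve the cone spanned by $F_1,F_2$, and on this cone $w\circ f_{1*}=d_1w$ and $w\circ f_{2*}\ge d_2w$. Therefore $w\circ f_*\ge\lambda_2(f)\,w$ for every composition $f$ of centered maps. Iterating gives $\lambda_1(f)\ge\lambda_2(f)$.
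\end{proof}

\subsection{Arbitrary fiberwise isogenies}
Without centering, the matrix identity is replaced by an estimate:
\begin{lemma}
\label{lem:step}
Let $g\colon\X\dashrightarrow\Y$ be a fiberwise isogeny of degree $d$. Let $F'\neq F_\X$ be another fiber class on $\X$, and put $e=F'\cdot F_\X$. Then every nef class $A$ on $\Y$ satisfies
\[
 g^*A\cdot F'\ \ge\ \frac e2\,\big(d\,\varepsilon_\X(F')-2\big)\;A\cdot F_\Y\,.
\]
\end{lemma}
\begin{proof}
The class $D=g_*F'$ is nef and has $D\cdot F_\Y=e$. By Corollary~\ref{cor:isogeny} and~(\ref{eqn:range}),
\[
 D^2=e^2\big(d\,\varepsilon_\X(F')-\varepsilon_\Y(D)\big)\ \ge\ e^2\big(d\,\varepsilon_\X(F')-2\big)\,.
\]
Apply Lemma~\ref{lem:hodge} to $g^*A\cdot F'=A\cdot D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}\,(3)]
For $\rho\le14$ we have $\varepsilon_i\ge1/2$, so $\frac e2(d_i\varepsilon_i-2)\ge c_i(d_i-4)\ge0$. Two applications of Lemma~\ref{lem:step} give
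\[
 f_2^*f_1^*A\cdot F_1\ \ge\ c_1c_2\,(d_1-4)(d_2-4)\;A\cdot F_1
\]
for every nef class $A$. Iterate, starting from an ample class, and use~(\ref{eqn:main}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Assume first that $\rho\le10$ and that all $d_i\ge2$. Let $G_i$ be the fiber class on the target of $g_i$, and put $G_0=G_n$. We claim that
\[
 g_i^*A\cdot G_{i-1}\ \ge\ (d_i-2)\;A\cdot G_i
\]
for every nef class $A$ on $\X_i$. If $G_{i-1}$ is the fiber class on the source of $g_i$, the left side equals $d_i\,A\cdot G_i$. Otherwise Lemma~\ref{lem:step} applies, with $e\ge2$ and $\varepsilon\ge1$. Going around the chain repeatedly yields $\lambda_1(f)\ge\prod_i(d_i-2)$.

\par Now let $\rho\le7$. If $f$ is an automorphism there is nothing to prove. Otherwise we absorb each isomorphism into a neighboring map and assume $d_i\ge2$. A fiberwise isogeny of degree two would give a $2$-torsion section on the Jacobian, hence a symplectic involution, and this requires $\rho\ge9$ \cite{vGS}. So $d_i\ge3$.

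\par For a nef class $D$ with $D^2>0$ and a fiber class $F$, set
\[
 \ell_F(D)=D\cdot F+\frac{D^2}{D\cdot F}\,.
\]
Let $g$ be one of the maps $g_i$, of degree $d$, with fiber classes $F$ on its source and $G$ on its target. Put $D'=g_*D$ and $y=D\cdot F=D'\cdot G$. Corollary~\ref{cor:isogeny} and~(\ref{eqn:range}) give
\[
 D'^2\ \ge\ d\,D^2+\Big(\frac{11}{8}\,d-2\Big)y^2\ \ge\ d\,D^2+(d-1)\,y^2\,.
\]
Hence $\ell_G(D')\ge d\,\ell_F(D)$ and $D'^2\ge y^2$. If $G'\ne G$ is any other fiber class on the target, then $G\cdot G'\ge2$, and Lemma~\ref{lem:hodge} gives
\[
 D'\cdot G'\ \ge\ D'^2/y\ \ge\ \sqrt{D'^2}\,.
\]
The function $z\mapsto z+D'^2/z$ increases for $z\ge\sqrt{D'^2}$, and its value at $z=D'^2/y$ is $\ell_G(D')$. Thus $\ell_{G'}(D')\ge d\,\ell_F(D)$ for every fiber class $G'$ on the target.

\par It follows that $\ell_F(f_*^kD)\ge\lambda_2(f)^k\,\ell_F(D)$ for all $k$, where $F$ is the fiber class on the source of $g_1$. Choose an ample class $A$ such that $A-F$ is ample. By Lemma~\ref{lem:hodge}, one has $\ell_F(D)\le3\,A\cdot D$ for every nef $D$ with $D^2>0$. So $A\cdot f_*^kD$ grows at least like $\lambda_2(f)^k$, and $\lambda_1(f)\ge\lambda_2(f)$.
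\end{proof}

\section{The double quadrics attaining the bound}
\label{sec:quadrics}
It remains to prove the sharpness assertions in Theorems~\ref{thm:main} and~\ref{thm:dyn}. Fix integers $1\le a,b\le4$. Let $\X_{a,b}$ be the minimal resolution of the double cover of $\PP^1\times\PP^1$ given by
\begin{equation}
\label{eqn:family}
 y^2=\prod_{i=1}^{4-a}(s-s_i)\,\prod_{j=1}^{4-b}(t-t_j)\;B(s,t)\,,
\end{equation}
where $B$ has bidegree $(a,b)$ and all parameters are very general. The branch curve has bidegree $(4,4)$ and only nodes, so $\X_{a,b}$ is a K3 surface. The coordinates $s$ and $t$ define genus-one fibrations $\pi_1$ and $\pi_2$ with $e=2$.

\begin{proposition}
\label{prop:family}
The surface $\X_{a,b}$ has $\rho=18-ab$, $c_1=a/2$ and $c_2=b/2$. In particular, equality holds in~(\ref{eqn:main}). For every odd $m$, the map $\phi_m$ and its analogue for $\pi_2$ are centered.
\end{proposition}
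\begin{proof}
The branch curve has $16-ab$ nodes, so $\rho\ge18-ab$. These curves form a family of dimension $ab+8$, and the automorphism group of $\PP^1\times\PP^1$ has dimension six. A K3 surface carries only countably many pairs of fibrations, so the surfaces have at least $ab+2$ moduli. By the Torelli theorem, a very general member has $\rho\le18-ab$.

\par The fibers of $\pi_1$ over $s=s_i$ have type $I_0^*$, and $F_2$ meets their double components. Each has weight four, so $0\le c_1\le a/2$ by~(\ref{eqn:cweights}). Similarly $0\le c_2\le b/2$. Proposition~\ref{prop:two} gives $c_1c_2\ge ab/4$, so both upper bounds are attained. All other fibers therefore have weight zero. By Table~\ref{tab:weights}, $F_2$ meets only one component $\Theta$ of such a fiber, and $\Theta$ is simple.

\par Let $\imath$ be the covering involution, so that $\phi_m(P)=P+\frac{m-1}{2}(P-\imath P)$. It preserves $\Theta$. For $P\in\Theta$ general, $P-\imath P$ thus lies in the identity component of the N\'eron model, and $\phi_m$ preserves $\Theta$. It also preserves the double component of each fiber over $s=s_i$, as this is the only component of multiplicity two. Hence $\phi_{m*}F_2$ and $F_2$ have the same degree on every fiber component. As in Lemma~\ref{lem:centered}, $\phi_m$ is centered.
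\end{proof}

The values of $18-ab$ are the ranks listed in Theorem~\ref{thm:main}, whose proof is now complete. The next statement finishes the proof of Theorem~\ref{thm:dyn}:
\begin{corollary}
Let $f$ be the composition of the two maps with $m=3$, so that $\lambda_2(f)=81$. On the five-dimensional family $\X_{1,3}$ of Picard rank fifteen one has
\[
 \lambda_1(f)=33+12\sqrt7<81\,.
\]
On the families $\X_{1,4}$ and $\X_{2,2}$ of Picard rank fourteen one has $\lambda_1(f)=81$.
\end{corollary}
\begin{proof}
The polynomial~(\ref{eqn:charpoly}) is $t^2-(18+16ab)\,t+81$.
\end{proof}

\begin{remark}
The fibration $\pi_1$ on $\X_{1,4}$ has three fibers of type $I_0^*$, so its Jacobian is $R_{14}$-polarized. The map $P\mapsto P-\imath P$ is a fiberwise isogeny of degree four onto this Jacobian. By \cite[Sec.~5]{CM}, the van Geemen--Sarti--Nikulin dual of a general $R_{14}$-polarized surface is $P_{14}$-polarized. The surfaces $\X_{1,4}$, on which $c_1c_2=1$, therefore dominate both sides of this duality.
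\end{remark}

\end{document}
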